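\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Erg}{Erg}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\MAlg}{MAlg}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\FF}{\mathbb F_2}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Reconstructing a group from its category of ergodic actions}
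\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Erg(G)$ be the category of ergodic probability measure preserving actions of a Polish group $G$, with factor maps as morphisms. We prove that for non-Archimedean groups $G$ and $H$, and in particular for countable groups, every equivalence between $\Erg(G)$ and $\Erg(H)$ is induced by a topological isomorphism of the groups. Hence the group of self-equivalences of $\Erg(G)$ is $\Out(G)$. For countably infinite groups we also determine the equivalences between the categories of ergodic extensions of two given actions: they are exactly those induced by measure couplings. Thus two free ergodic actions are stably orbit equivalent if and only if their categories of extensions are equivalent.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{system} for a Polish group $G$ is a standard probability space $(Y,\mu)$, possibly with atoms, together with a continuous homomorphism $G\to\Aut(Y,\mu)$. Thus $G$ acts continuously on the measure algebra $\MAlg(Y)$. The system is \emph{ergodic} if only $0$ and $1$ are fixed. A \emph{factor map} is a measure preserving map that commutes almost everywhere with each element of $G$; maps that agree almost everywhere are identified. The ergodic systems and their factor maps form a category $\Erg(G)$. For an object $X$ we write $\Erg(G,X)$ for the category of ergodic extensions $Y\to X$, with the factor maps over $X$ as morphisms.

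Mackey \cite{Mackey66} proposed to regard the objects of $\Erg(G)$ as ``virtual subgroups'' of $G$. Since Furstenberg \cite{Furstenberg}, much of ergodic theory has been phrased in terms of diagrams in this category. We ask how much the diagrams alone determine.

\begin{problem}\label{problem}
Does the abstract category $\Erg(G)$ determine $G$, and what are its self-equivalences? What does $\Erg(G,X)$ determine about $X$?
\end{problem}

If $G$ is compact, its action on itself is an object of $\Erg(G)$, and one can argue as in Galois theory. Otherwise there is no such object, and we are given neither a fibre functor nor a tensor product. Neighbouring categories do lose information. The finite transitive actions of a countable group see only its profinite completion, which need not determine the group even if it is finitely presented and residually finite \cite{BG}. The categories of separable unitary representations of $\ZZ$ and $\ZZ^2$ are equivalent, because the circle and the torus are Borel isomorphic.

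Questions of this kind go back to Freyd's automorphism class group of a category \cite{Freyd}, and were studied for categories of models by Lascar \cite{Lascar}. In ergodic theory the closest result we know is due to Shields \cite{Shields}. Confirming a conjecture of Rota, he showed that a transformation with the same invariant $\sigma$-algebras as a Bernoulli shift is isomorphic to that shift. There the underlying measure space is given, whereas here it has to be recovered. We have not found Problem~\ref{problem} posed in print in this form, nor any earlier solution for a non-compact group.

We solve the problem for all \emph{non-Archimedean} Polish groups, those in which the open subgroups form a neighbourhood basis of the identity. The relative version is solved for countably infinite groups. There are three steps.

\begin{enumerate}
\item[(A)] A ring structure on Bernoulli shifts survives every equivalence of categories. This recovers the measurable sets fixed by a small open subgroup.
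\item[(B)] From these Boolean algebras we recover the action of $G$ on its open cosets, and then $G$ itself.
\item[(C)] Over a base system, the same construction produces a measure coupling.
\end{enumerate}

\subsection*{(A) Recovering measurable sets}
We write $\MAlg(Y)^U$ for the algebra of sets fixed by $U$. The following is a special case of Theorem~\ref{th:transport}.

\begin{theorem}\label{th:A}
Let $G,H$ be non-Archimedean Polish groups, let $F\colon\Erg(G)\to\Erg(H)$ be an equivalence, and let $U\le G$ be open of infinite index. Then there is an open subgroup $V\le H$ of infinite index such that $F(\FF^{G/U})\cong\FF^{H/V}$, and the Boolean algebras $\MAlg(Y)^U$ and $\MAlg(F(Y))^V$ are isomorphic, naturally in $Y$.
\end{theorem}

The proof combines two old ideas. The first is Weil's construction of a topological group from a measurable group law \cite[Appendix I]{Weil}. The second is masking: any $\FF$-valued process becomes a Bernoulli process when an independent uniform one is added to it. This is the one-time pad; for Bernoulli factors that span a system, compare \cite{ST}. Our way of multiplying masked processes is the one used by Beaver \cite{Beaver} in secure computation.

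\subsection*{(B) Self-equivalences and outer automorphisms}
A topological isomorphism $\psi\colon H\to G$ gives an equivalence $\psi^*\colon\Erg(G)\to\Erg(H)$, by letting $H$ act through $\psi$. Let $\Out(G)$ be the group of topological automorphisms of $G$ modulo the inner ones.

\begin{theorem}\label{th:B}
Let $G,H$ be non-Archimedean Polish groups. Every equivalence $\Erg(G)\to\Erg(H)$ is naturally isomorphic to $\psi^*$ for a topological isomorphism $\psi\colon H\to G$, which is unique up to an inner automorphism. In particular, the self-equivalences of $\Erg(G)$ up to natural isomorphism form a group isomorphic to $\Out(G)$.
\end{theorem}

This covers countable groups, second countable totally disconnected locally compact groups, and automorphism groups of countable structures. For instance, by \cite{AZ}, two countable $\omega$-categorical structures are bi-interpretable if and only if their automorphism groups have equivalent categories of ergodic actions.

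\begin{remark}
Some hypothesis on the groups is needed. The group of increasing homeomorphisms of $[0,1]$ has no non-trivial unitary representation \cite{Megrelishvili}, so it has the same ergodic systems as the trivial group. We do not settle the case of non-compact connected groups such as $\mathbb R$.
\end{remark}

\subsection*{(C) Extensions and measure equivalence}
Let $G,H$ be countably infinite, and let $X\in\Erg(G)$ and $X'\in\Erg(H)$. These actions need not be free.

\begin{definition}
A \emph{coupling} of $X$ and $X'$ is a standard $\sigma$-finite measure space $\Omega$ with commuting, free, measure preserving actions of $G$ and $H$, each with a fundamental domain of finite measure, together with isomorphisms of systems $\Omega/H\cong X$ and $\Omega/G\cong X'$. The quotient measures are normalised, and isomorphisms of couplings may rescale the measure.
\end{definition}

A coupling induces an equivalence $\Omega_*\colon\Erg(G,X)\to\Erg(H,X')$, which we recall in Section~\ref{ss:coupling}. Such transfer of extensions underlies the work of Rudolph and Weiss \cite{RW} on amenable groups. We show that there are no other equivalences, even between much smaller categories.

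Call a full subcategory of $\Erg(G,X)$ \emph{admissible} if it is non-empty, closed under factors, and closed under $Y\mapsto Y\times(\FF^G)^\omega$. The whole category is admissible. When $X$ is a point, so are the weakly mixing systems, the mixing systems, and the factors of Bernoulli shifts.

\begin{theorem}\label{th:C}
Let $\CC\subseteq\Erg(G,X)$ and $\CC'\subseteq\Erg(H,X')$ be admissible. Every equivalence $\CC\to\CC'$ is naturally isomorphic to the restriction of $\Omega_*$ for a coupling $\Omega$ of $X$ and $X'$, which is unique up to isomorphism.
\end{theorem}

\begin{cor}\label{cor:C}
Let $G,H$ be countably infinite.
\begin{enumerate}
\item[(i)] Free ergodic systems $X,X'$ are stably orbit equivalent if and only if $\Erg(G,X)$ and $\Erg(H,X')$ are equivalent.
\item[(ii)] The groups $G,H$ are measure equivalent if and only if $\Erg(G,X)$ and $\Erg(H,X')$ are equivalent for some $X,X'$.
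\item[(iii)] Every equivalence between admissible subcategories of $\Erg(G)$ and $\Erg(H)$ is induced by an isomorphism of the groups.
\end{enumerate}
\end{cor}

By (iii), the only non-trivial self-equivalence of the category of ergodic transformations is time reversal, and the same holds for the category of Bernoulli shifts over $\ZZ$. So entropy, including its numerical scale, is an invariant of the abstract category. Also, $\Erg(\ZZ)$ and $\Erg(\ZZ^2)$ are inequivalent, although their categories of extensions over any two free systems are equivalent by \cite{OW}.

\section{Boolean rings from generic identities}

Let $(Z,\nu)$ be a standard probability space with measure preserving operations
\[
Z^2\to Z,\ (a,b)\mapsto a+b,\qquad Z^3\to Z,\ (a,b,c)\mapsto[a,b,c].
\]

\begin{definition}\label{def:generic}
An identity holds \emph{generically} if it holds for almost all values of the variables, and the arguments of each operation occurring in it are independent with law $\nu$. We call $Z$ a \emph{generic Boolean ring} if the following hold generically:
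\begin{gather}
a+b=b+a,\qquad (a+b)+c=a+(b+c),\qquad a+(a+b)=b;\label{e1}\\
[a,b,c]=[b,a,c],\qquad [a,b,c+d]=[a,b,c]+d;\label{e2}\\
[a+d,b,c]=[a,b,[d,b,c]];\label{e3}\\
[a,a+b,[a,b,c]]=a+c,\qquad [[a,b,d],c,[d,c,e]]=[[b,c,d],a,[d,a,e]].\label{e4}
\end{gather}
A \emph{character} of $Z$ is a non-zero element $s$ of $L^0(Z;\FF)$ such that, almost everywhere, $s(a+b)=s(a)+s(b)$ and $s([a,b,c])=s(a)s(b)+s(c)$.
\end{definition}

For a countable set $I$, the ring $\FF^I$ with Haar measure and $[a,b,c]=ab+c$ is a generic Boolean ring. The identities are immediate. Independence holds because each entry in a list of arguments is the sum of a variable absent from the earlier entries and a function of the other variables. There are no further examples.

\begin{prop}\label{prop:ring}
The set $S$ of characters of a generic Boolean ring $Z$ is countable, and $z\mapsto(s(z))_{s\in S}$ is an isomorphism of measure spaces $Z\to\FF^S$ that preserves both operations. The characters of $\FF^I$ are the coordinate functions.
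\end{prop}

\begin{proof}
Let $V$ be the group of those $v\in L^0(Z;\FF)$ with $v(a+b)=v(a)+v(b)$ almost everywhere.

\begin{claim}
The functions $(-1)^v$, for $v\in V$, form an orthonormal basis of the real Hilbert space $L^2(Z)$.
\end{claim}

For $f\in L^2(Z)$ let $C_f$ be the integral operator with kernel $f(b+c)$. It is self-adjoint, with Hilbert--Schmidt norm $\|f\|_2$. Since $(b,a+b)$ has law $\nu^2$ and $b+(a+b)=a$,
\[
(C_fg)(b)=\int f(a)g(a+b)\,d\nu(a)=(C_gf)(b).
\]
By \eqref{e1} the operators $C_f$ commute. If $C_fg=0$ for all $f$, then $C_g=0$, and so $g=0$. Hence $L^2(Z)$ has an orthonormal basis of joint eigenvectors.

Let $g$ be one of them. Its eigenvalue under $C_f$ is a bounded linear function of $f$, say $\int f\chi\,d\nu$. Then $g(a+b)=\chi(a)g(b)$ almost everywhere. The left side is symmetric in $a,b$, so $g$ is a non-zero multiple of $\chi$, and $\chi(a+b)=\chi(a)\chi(b)$. From $a+(a+b)=b$ we get $\chi^2=1$. Thus $\chi=(-1)^v$ for some $v\in V$.

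Finally, if $0\ne v\in V$, the mean of $(-1)^v$ equals its own square and is not $1$, so it is $0$. This gives orthogonality and proves the claim.

\medskip
It follows that $V$ is countable, and that evaluation identifies $Z$ with the compact group $\Hom(V,\FF)$, with its Haar measure and its addition. Each $v\in V$ is now represented by a continuous homomorphism.

By \eqref{e2}, $[a,b,c]+c$ does not depend on $c$, up to a null set. So $[a,b,c]=m(a,b)+c$ for a measurable map $m$. By \eqref{e2} and \eqref{e3}, $m$ is symmetric and additive in each variable almost everywhere.

\begin{claim}
The map $m$ agrees almost everywhere with a continuous biadditive map.
\end{claim}

Fix $v\in V$. For almost all $b$, the function $\varphi(b)=v(m(\cdot,b))$ belongs to $V$, and $\varphi(b+b')=\varphi(b)+\varphi(b')$ almost everywhere. So the law $\lambda$ of $\varphi$ on the countable group $V$ satisfies $\lambda*\lambda=\lambda$. If $w$ has maximal mass, then so does $w+u$ for each $u$ in the support of $\lambda$. The support is therefore finite.

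Choose a basis $w_1,\dots,w_r$ of its span and write $\varphi(b)=\sum_jv_j(b)w_j$. Then $v_j\in V$, and $v(m(a,b))=\sum_jv_j(b)w_j(a)$ almost everywhere. These continuous versions depend additively on $v$, since Haar measure has full support. The claim follows.

\medskip
Use the continuous version of $m$. The identities \eqref{e4} give $m(a,a)=a$ and $m(m(a,b),c)=m(m(b,c),a)$, first almost everywhere and then everywhere. So $Z$ is a compact Boolean ring, not yet known to have a unit, and $S$ is the set of its non-zero continuous homomorphisms to $\FF$.

Each open subgroup $N$ contains the open ideal $\{a\in N\colon aZ\subseteq N\}$, and finite Boolean rings are powers of $\FF$. Hence $S$ separates points. Distinct non-zero multiplicative functions are linearly independent by Dedekind's lemma, so the image of $Z$ in $\FF^S$ is dense. By compactness, $Z\to\FF^S$ is a topological ring isomorphism.

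When $Z=\FF^I$, the coordinate functions are characters and span $V$. By linear independence there are no others.
\end{proof}

\section{Transporting Bernoulli shifts along an equivalence}

\begin{convention}\label{conv}
We treat two cases together:
\begin{enumerate}
\item[(I)] $G,H$ are non-Archimedean Polish groups, and $X,X'$ are one-point systems;
\item[(II)] $G,H$ are countably infinite, and $X\in\Erg(G)$, $X'\in\Erg(H)$ are arbitrary.
\end{enumerate}
In case (II) we realise actions pointwise and discard invariant null sets without comment. Products over $X$ carry the relatively independent measure.

A \emph{$G$-set} is a countable set with an action of $G$ that has open stabilisers. We fix an infinite transitive $G$-set $I$, and put $K=\FF^I$ and $B=X\times K$. We also fix a non-empty full subcategory $\CC$ of $\Erg(G,X)$ that is closed under factors and under $Y\mapsto Y\times K^\omega$.
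\end{convention}

One can always take $\CC=\Erg(G,X)$. Indeed, expand an invariant $L^2$-function on $Y\times K^\omega$ in Walsh functions. The coefficients lie in $L^2(Y)$ and are indexed by the finite subsets of $I\times\omega$. Their norms are constant on orbits, and every non-empty finite subset has an infinite orbit. So the function depends only on $Y$, and $Y\times K^\omega$ is ergodic.

\subsection{Rings of equivariant maps}

A \emph{bundle} over $X$ is a $G$-set in case (I). In case (II) it is a standard Borel $G$-space $P$ with a countable-to-one equivariant Borel map to $X$. We give it the measure obtained by integrating counting measure on the fibres $P_x$. Let
\[
\FF^P=\{(x,k)\colon x\in X,\ k\in\FF^{P_x}\},
\]
with Haar measure on the fibres. In case (II) its Borel structure comes from a Lusin--Novikov enumeration of the fibres of $P$ \cite[Th.~18.10]{Kechris}.

\begin{definition}
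For $Y\in\CC$, let $R_P(Y)$ be the Boolean ring of equivariant measurable maps $Y\to\FF^P$ over $X$, modulo null sets. These maps need not preserve measure. Equivalently, $R_P(Y)=\MAlg(P\times_XY)^G$.
\end{definition}

Each morphism $Y_1\to Y$ gives an injective pull-back $R_P(Y)\to R_P(Y_1)$. We write $R_I$ for $R_{X\times I}$, and view its elements as equivariant maps into $K$. If $i\in I$ has stabiliser $U$, then evaluation at $i$ identifies $R_I(Y)$ with $\MAlg(Y)^U$.

A tuple $f_1,\dots,f_n$ in $R_I(Y)$ is \emph{uniform} if, together with $Y\to X$, it defines a morphism $Y\to X\times K^n$. Let $f\in R_I(Y)$ be arbitrary, and let $u$ be the second coordinate on $Y\times K$. The pull-back of $f$ to $Y\times K$ is then a sum of two uniform elements:
\begin{equation}\label{mask}
f=(f+u)+u.
\end{equation}

\begin{lemma}\label{lem:yoneda}
Let $\eta_Y\colon R_I(Y)\to R_P(Y)$ be unital ring homomorphisms, natural in $Y\in\CC$. Then there is a unique equivariant measurable map $d\colon P\to I$ such that
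\[
\eta_Y(f)(p,y)=f(y)(d(p))\qquad\text{for all $Y$ and all $f\in R_I(Y)$.}
\]
\end{lemma}

\begin{proof}
Let $k\in R_I(B)$ be the projection to $K$. Regard $\theta=\eta_B(k)$ as a function $P\times K\to\FF$. By naturality, $\eta_Y(f)(p,y)=\theta(p,f(y))$ whenever $f$ is uniform.

Let $a,b,c$ be the coordinates on $X\times K^3$. The elements $a+b$, $ab+c$ and $a+1$ are uniform. As $\eta$ is a unital ring homomorphism, almost everywhere
\begin{align*}
\theta(p,a+b)&=\theta(p,a)+\theta(p,b),\\
\theta(p,ab+c)&=\theta(p,a)\theta(p,b)+\theta(p,c),\\
\theta(p,a+1)&=\theta(p,a)+1.
\end{align*}
So $\theta(p,\cdot)$ is a character of $K$ for almost all $p$. By Proposition~\ref{prop:ring} it is evaluation at a unique point $d(p)\in I$. The map $d$ is measurable, and it is equivariant because $\theta$ is invariant. This proves the formula for uniform $f$. The general case follows from \eqref{mask}.
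\end{proof}

\subsection{Equivalences preserve Bernoulli independence}

Let $\CC'$ be a full subcategory of $\Erg(H,X')$ closed under factors, and let $F\colon\CC\to\CC'$ be an equivalence. In the rest of this section we write $Y'$ and $f'$ for the images of objects and morphisms under $F$. This agrees with the notation $X'$, since $F$ preserves terminal objects.

\begin{lemma}\label{lem:product}
For $Y\in\CC$ and finite $n$, the images of the projections $p\colon Y\times K^n\to Y$ and $q_1,\dots,q_n\colon Y\times K^n\to B$ give an isomorphism
\[
(Y\times K^n)'\cong Y'\times_{X'}B'\times_{X'}\dots\times_{X'}B'.
\]
\end{lemma}

\begin{proof}
A non-empty family of morphisms with domain $W$ generates $\MAlg(W)$ if and only if every morphism $W\to W_0$ through which they all factor is an isomorphism. This uses only closure under factors, so it holds in both categories. Hence $p',q_1',\dots,q_n'$ generate.

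To find their joint law, we may work in $W'$, where $W=Y\times K^\omega$. The group $\Sigma$ of finitary permutations of $\omega$ acts on $W$ by automorphisms, and hence on $W'$. By the Hewitt--Savage law, $p$ is universal among $\Sigma$-invariant morphisms with domain $W$. So $p'$ has the same property. The $\Sigma$-invariant subsets of $W'$ form a factor over $X'$, and this factor is therefore $Y'$.

We now run the usual proof of de Finetti's theorem. For a bounded measurable function $\varphi$ on $B'$ put
\[
A_N\varphi=\frac1N\sum_{i=1}^N\varphi\circ q_i'.
\]
Averages over the finite groups $\Sym(N)$ converge in $L^2$ to the conditional expectation on the $\Sigma$-invariant sets. Thus $A_N\varphi\to\mathbb E[\varphi\circ q_1'\mid Y']$. The average of $\prod_{j\le n}\varphi_j\circ q_j'$ over $\Sym(N)$ differs from $\prod_{j\le n}A_N\varphi_j$ by $O(1/N)$. So the $q_i'$ are conditionally independent and identically distributed over $Y'$.

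The limit of $A_N\varphi$ is $\Sigma$-invariant and measurable with respect to the factor $(X\times K^\omega)'$. By the case $Y=X$ of the second paragraph, it is a function on $X'$. So the conditional law of $q_i'$ over $Y'$ equals its conditional law over $X'$, as required.
\end{proof}

We make these identifications from now on. Thus $F$ sends a morphism into $Y\times K^n$ with components $h_0,\dots,h_n$ to the morphism with components $h_0',\dots,h_n'$.

\subsection{The bundle associated with an equivalence}

\begin{theorem}[Full version of Theorem~\ref{th:A}]\label{th:transport}
There are an $H$-bundle $\Omega$ over $X'$ with non-empty fibres and an isomorphism $B'\cong\FF^\Omega$ with the following properties.
\begin{enumerate}
\item[(i)] $F$ sends the operations $a+b$ and $ab+c$ on $B$ to the same operations on $\FF^\Omega$.
\item[(ii)] There are ring isomorphisms $\Phi_Y\colon R_I(Y)\to R_\Omega(Y')$, natural in $Y\in\CC$, such that $\Phi_Y(f)=f'$ for uniform $f$.
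\item[(iii)] In case {\rm(I)}, $\Omega$ is an infinite transitive $H$-set.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The two operations are morphisms $X\times K^2\to B$ and $X\times K^3\to B$. By Lemma~\ref{lem:product} their images are fibrewise operations on $B'$. In \eqref{e1}--\eqref{e4}, each list of arguments is a morphism into $X\times K^2$ or $X\times K^3$. So each identity is an equation between composites of morphisms, and $F$ preserves both the equation and the independence of the arguments. Hence almost every fibre of $B'\to X'$ is a generic Boolean ring.

In case (I), let $\Omega$ be the set of characters of $B'$. The group $H$ permutes it. Distinct characters differ on a set of measure $1/2$, so the stabilisers are open.

In case (II), Rokhlin's skew product theorem \cite[Th.~3.18]{Glasner} lets us write $B'=X'\times Z$, with $H$ acting through a cocycle into $\Aut(Z,\nu)$. Let $\Omega$ be the set of $(x,s)\in X'\times L^0(Z;\FF)$ such that $s$ is a character for the operations over $x$. The measures of the sets on which the two defining equations fail are Borel in $x$ and continuous in $s$. So $\Omega$ is Borel. It has countable fibres, and $H$ acts on it since the operations are equivariant.

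In both cases Proposition~\ref{prop:ring} gives an equivariant isomorphism $B'\cong\FF^\Omega$ that preserves the operations. In case (II) it is measurable by the Lusin--Novikov theorem. Since $B\to X$ is not an isomorphism, neither is $B'\to X'$. So almost all fibres of $\Omega$ are non-empty, by ergodicity.

(ii) For $f\in R_I(Y)$ define a morphism $t_f\colon Y\times K\to B$ over $X$ by
\[
t_f(y,k)=f(y)+k.
\]
By Fubini's theorem, a morphism $t\colon Y\times K\to B$ has this form if and only if
\[
t(y,k+l)=t(y,k)+l\qquad\text{on }Y\times K^2,
\]
and then $f$ is unique. For any $t$, the two sides are composites of morphisms built from $t$, the projections and addition. So $t$ satisfies the equation if and only if $t'$ satisfies its counterpart. The counterpart characterises the maps $t_g(y,k)=g(y)+k$ with $g\in R_\Omega(Y')$. As $F$ is full and faithful, the rule
\[
(t_f)'=t_{\Phi(f)}
\]
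defines a bijection $\Phi=\Phi_Y$.

For a morphism $h\colon Y_1\to Y$ we have $t_{f\circ h}=t_f\circ(h\times\id)$, which gives naturality. The equation $t_{f+g}(y,k)=t_f(y,t_g(y,k))$ gives additivity. If $f$ is uniform, then $t_f$ is $f\times\id$ followed by addition, so $\Phi(f)=f'$.

If $(f,g)$ is a uniform pair, then $t_{fg}(y,k)=[f(y),g(y),k]$ is a composite of morphisms. So $\Phi(fg)=\Phi(f)\Phi(g)$ by (i). For arbitrary $f,g$, pass to $Y\times K^2$, with coordinates $u,v$ on $K^2$. There
\[
fg=(f+u)(g+v)+(f+u)v+u(g+v)+uv,
\]
and each of the four products is the product of a uniform pair. By additivity and naturality, $\Phi(fg)$ and $\Phi(f)\Phi(g)$ have the same pull-back to $(Y\times K^2)'$. Hence they are equal.

(iii) For the one-point system, (ii) shows that $\Omega$ has exactly two invariant subsets. If $\Omega$ were finite, $\{0\}$ would be an invariant set of measure strictly between $0$ and $1$ in the ergodic system $\FF^\Omega$.
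\end{proof}

\begin{remark}\label{rem:canonical}
The construction involves no essential choices. A natural isomorphism between two equivalences identifies their systems $B'$, with the operations. It therefore identifies their bundles $\Omega$ and their maps $\Phi_Y$.
\end{remark}

\section{Self-equivalences of $\Erg(G)$ and outer automorphisms}

In this section $G$ and $H$ are non-Archimedean Polish groups. Let $\OO(G)$ be the category of infinite transitive $G$-sets and equivariant maps. All these maps are onto. If $G$ is not compact, it has an open subgroup of infinite index, and then such subgroups form a neighbourhood basis of the identity.

\subsection{Recovering a group from its infinite orbits}

The reconstruction of a non-Archimedean group from its open cosets is a known technique; see Kechris, Nies and Tent \cite{KNT}, and Nies and Schlicht \cite[Section~4]{NS} for a functorial form. We prove the variant that we need.

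\begin{lemma}\label{lem:orbits}
Suppose $G$ and $H$ are not compact.
\begin{enumerate}
\item[(i)] A family of permutations $a_I$ of the sets $I\in\OO(G)$ that commutes with all equivariant maps is given by a unique element of $G$.
\item[(ii)] For each equivalence $\Omega\colon\OO(G)\to\OO(H)$ there are a topological isomorphism $\psi\colon H\to G$ and bijections $e_I\colon I\to\Omega(I)$, natural in $I$, such that $h\,e_I(i)=e_I(\psi(h)i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $(U_n)$ be a decreasing neighbourhood basis of open subgroups of infinite index. Choose $g_n$ with $a_{G/U_n}(U_n)=g_nU_n$. For large $n$, a given $i\in I$ is the image of $U_n$ under an equivariant map $G/U_n\to I$, so $a_I(i)=g_ni$. Thus $(g_n)$ converges in $\Sym(\bigsqcup_mG/U_m)$. The group $G$ embeds there as a closed subgroup \cite[Th.~1.5.1]{BK}, and the limit is the required element.

(ii) We build maps $I_{n+1}\to I_n$ in $\OO(G)$ and points $i_n\in I_n$, $s_n\in\Omega(I_n)$, with $i_{n+1}\mapsto i_n$ and $s_{n+1}\mapsto s_n$. Given an open subgroup $U\le G$, we can take $I_{n+1}=G/(G_{i_n}\cap U)$ with its base point, and lift $s_n$ along the surjection $\Omega(I_{n+1})\to\Omega(I_n)$. Since $\Omega$ is an equivalence, the symmetric step shrinks $H_{s_n}$ into any given open subgroup of $H$. By alternating these steps, we make $(G_{i_n})$ and $(H_{s_n})$ neighbourhood bases of the identity.

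Evaluation at $i_n$ and at $s_n$ now gives natural bijections
\[
I\cong\varinjlim\Hom(I_n,I)\cong\varinjlim\Hom(\Omega(I_n),\Omega(I))\cong\Omega(I).
\]
Let $e_I$ be the composite. By (i), applied to both groups, conjugation by $(e_I)$ is a group isomorphism $\psi\colon H\to G$. It matches point stabilisers, so it is a homeomorphism.
\end{proof}

\subsection{From systems to orbits}

Fix an equivalence $F\colon\Erg(G)\to\Erg(H)$. For $I\in\OO(G)$, Theorem~\ref{th:transport} provides $\Omega(I)\in\OO(H)$ and natural ring isomorphisms
\[
\Phi^I_Y\colon R_I(Y)\to R_{\Omega(I)}(F(Y)).
\]
The same applies to a quasi-inverse of $F$. In particular, $G$ is compact if and only if $H$ is.

\begin{lemma}\label{lem:functor}
The assignment $I\mapsto\Omega(I)$ extends to an equivalence $\OO(G)\to\OO(H)$ for which $\Phi^I_Y$ is natural in $I$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:yoneda}, the equivariant maps $I\to J$ correspond to the natural unital ring homomorphisms $R_J\to R_I$, and this respects composition. The same is true for $H$. Since $F$ is an equivalence, conjugation by the maps $\Phi$ is a bijection from the natural unital homomorphisms $R_J\to R_I$ to those $R_{\Omega(J)}\to R_{\Omega(I)}$. This makes $\Omega$ a full and faithful functor, and makes $\Phi$ natural in $I$.

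Given $J\in\OO(H)$, apply Theorem~\ref{th:transport} to a quasi-inverse of $F$. We obtain $I\in\OO(G)$ with $R_J\circ F\cong R_I$. Then $R_J\cong R_{\Omega(I)}$, so $J\cong\Omega(I)$ by Lemma~\ref{lem:yoneda}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:B}}

An inner automorphism, given by $g\in G$, induces a functor isomorphic to the identity via the maps $y\mapsto gy$. So the last assertion of the theorem follows from the others.

\subsubsection*{The non-compact case}
Apply Lemma~\ref{lem:orbits}(ii) to the equivalence in Lemma~\ref{lem:functor}. After composing $F$ with $(\psi^{-1})^*$, we may assume that $H=G$ and that $\Omega$ is the identity functor. We must show that $F$ is isomorphic to the identity.

Let $\mathfrak A(Y)$ be the union of the algebras $\MAlg(Y)^U$, where $U$ ranges over the open subgroups of infinite index. It is dense in $\MAlg(Y)$. Indeed, the projection of $1_A$ to the $U$-invariant functions lies in the closed convex hull of its $U$-orbit. By continuity of the action, this projection is close to $1_A$ when $U$ is small.

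Each $A\in\mathfrak A(Y)$ is the $i$-th coordinate of some $f\in R_I(Y)$, for some $I\in\OO(G)$ and $i\in I$. Let $\Psi_Y(A)$ be the $i$-th coordinate of $\Phi^I_Y(f)$. Any two choices $(I,i)$ and $(J,j)$ can be compared on the orbit of $(i,j)$ in $I\times J$, so naturality in $I$ shows that $\Psi_Y$ is well defined. Replacing $i$ by $gi$ shows that it is equivariant. Thus $\Psi_Y\colon\mathfrak A(Y)\to\mathfrak A(F(Y))$ is an equivariant Boolean isomorphism, natural in $Y$. It maps $\MAlg(Y)^U$ onto $\MAlg(F(Y))^U$.

\begin{claim}
$\Psi_Y$ preserves measure.
\end{claim}

Let $A\in\MAlg(Y)^U$, and let $\mu$ be the measure on $Y$. Choose a countable dense subgroup $\Lambda\le G$, and realise its action on $Y$ pointwise. This action is ergodic. Decompose the product measure on $Y^\omega$ into $\Lambda$-ergodic components. Almost every component $\lambda$ has all marginals equal to $\mu$. By the strong law of large numbers, almost every component also satisfies
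\begin{equation}\label{lln}
\frac1N\sum_{n<N}1_A(y_n)\longrightarrow\mu(A)\qquad\text{$\lambda$-almost everywhere.}
\end{equation}
Fix such a $\lambda$. For a cylinder $C=A_0\times\dots\times A_r\times Y^\omega$ we have
\[
\lambda(gC\,\triangle\,hC)\le\sum_{j\le r}\mu(gA_j\,\triangle\,hA_j).
\]
So $\lambda$ is $G$-invariant, and $G$ acts continuously on $W=(Y^\omega,\lambda)$. Thus $W\in\Erg(G)$, and the projections $p_n\colon W\to Y$ are morphisms.

All the sets $p_n^{-1}(A)$ lie in the single $\sigma$-algebra $\MAlg(W)^U$. There $\Psi_W$ is a Boolean isomorphism onto a $\sigma$-algebra, so it preserves countable unions and intersections. Hence \eqref{lln} remains true, with the same limit $\mu(A)$, for the indicators of the sets
\[
\Psi_W(p_n^{-1}(A))=F(p_n)^{-1}(\Psi_Y(A)).
\]
Each of these sets has the same measure as $\Psi_Y(A)$. Integrating proves the claim.

\medskip
By density, $\Psi_Y$ extends to an equivariant isomorphism of measure algebras, natural in $Y$. So $F$ is isomorphic to the identity.

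For uniqueness, note that the functor on orbits associated with $\psi^*$ is restriction along $\psi$. If $\psi_1^*\cong\psi_2^*$, then Remark~\ref{rem:canonical} gives permutations $a_I$, natural in $I$, with $a_I(\psi_1(h)i)=\psi_2(h)a_I(i)$. By Lemma~\ref{lem:orbits}(i) they come from some $g\in G$, and $\psi_2(h)=g\psi_1(h)g^{-1}$.

\subsubsection*{The compact case}
Here the argument is classical. By Mackey's point realisation theorem \cite{Mackey62}, the ergodic systems are the homogeneous spaces $G/L$ with $L$ closed, and the morphisms are the equivariant maps. The regular system $G$ is the only one, up to isomorphism, that maps to all objects. So we may take $F(G)=H$.

The automorphisms of the regular system are the right translations, and $\Hom(G,Y)$ is naturally the set $Y$ with its $G$-action. Hence $F$ yields an abstract isomorphism $\psi\colon H\to G$ and natural bijections $Y\to F(Y)$ that are equivariant along $\psi$. The point stabilisers are exactly the closed subgroups. So $\psi$ matches the closed subgroups of finite index, which are the open subgroups. Therefore $\psi$ is a homeomorphism and $F\cong\psi^*$.

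On the regular system, a natural isomorphism $\psi_1^*\cong\psi_2^*$ commutes with all right translations. It is thus left translation by an element that conjugates $\psi_1$ to $\psi_2$. \qed

\section{Categories of extensions and measure couplings}

In this section $G$ and $H$ are countably infinite.

\subsection{The equivalence induced by a coupling}\label{ss:coupling}

Let $\Omega$ be a coupling of $X$ and $X'$. For $Y\in\Erg(G,X)$ put $\Omega_Y=\Omega\times_XY$, where $G$ acts diagonally and $H$ acts on the first factor. Then $\Omega_Y/H=Y$. We define
\[
\Omega_*Y=\Omega_Y/G,
\]
which is an extension of $X'$. Its invariant subsets correspond to the $G\times H$-invariant subsets of $\Omega_Y$, and so to the invariant subsets of $Y$. Hence it is ergodic.

Define $\Omega^*\colon\Erg(H,X')\to\Erg(G,X)$ by exchanging the roles of the groups. The canonical map $\Omega_Y\to\Omega\times_{X'}\Omega_*Y$ is an isomorphism, as one sees over a fundamental domain for $G$. Dividing by $H$ gives $Y\cong\Omega^*\Omega_*Y$. By symmetry, $\Omega_*$ and $\Omega^*$ are quasi-inverse equivalences.

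\subsection{Proof of Theorem~\ref{th:C}}

Let $F\colon\CC\to\CC'$ be an equivalence. Apply Theorem~\ref{th:transport} with $I=G$, so that $K=\FF^G$ and $(gk)(i)=k(g^{-1}i)$. We will show that the bundle $\Omega$ is the required coupling.

For $g\in G$ let $(\rho_gk)(i)=k(ig)$. This defines an action of $G$ on $B$ by automorphisms that preserve both operations. So $F(\rho_g)$ permutes the characters in each fibre of $F(B)=\FF^\Omega$. We obtain a Borel action of $G$ on $\Omega$ with
\[
(F(\rho_g)k)(\omega)=k(g^{-1}\omega).
\]
It preserves the fibres and commutes with $H$. Both groups preserve the measure on $\Omega$.

Identify $R_G(Y)$ with $\MAlg(Y)$ by evaluation at $1$. Then $f\mapsto\rho_gf$ becomes $A\mapsto gA$. Since $t_{\rho_gf}=\rho_g\circ t_f\circ(\id\times\rho_g^{-1})$, the natural isomorphisms
\begin{equation}\label{Phi}
\Phi_Y\colon\MAlg(Y)\longrightarrow\MAlg(\Omega\times_{X'}F(Y))^H
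\end{equation}
are $G$-equivariant, where on the right $G$ acts on the factor $\Omega$.

\begin{claim}
The action of $H$ on $\Omega$ is free and has a measurable fundamental domain.
\end{claim}

Let $\overline F$ be a quasi-inverse of $F$. Theorem~\ref{th:transport}, applied to $\overline F$ and the $H$-set $H$, gives a bundle $\overline\Omega$ over $X$ with non-empty fibres. Choose a Borel section of it. For $W\in\CC'$ consider the composite
\[
R_H(W)\cong R_{\overline\Omega}(\overline F(W))\longrightarrow\MAlg(\overline F(W))\cong R_\Omega(F\overline F(W))\cong R_\Omega(W).
\]
Here the arrow restricts a subset of $\overline\Omega\times_X\overline F(W)$ to the section, and the next map is \eqref{Phi}. The composite is a unital ring homomorphism, natural in $W$. Lemma~\ref{lem:yoneda}, applied to $\CC'$, gives an equivariant measurable map $d\colon\Omega\to H$. So the action is free, and $d^{-1}(1)$ is a fundamental domain. This proves the claim.

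\medskip
Now $(\Omega\times_{X'}F(Y))/H$ is a standard $\sigma$-finite measure space with a measure preserving action of $G$. By \eqref{Phi} there are equivariant isomorphisms of measure classes
\[
\Theta_Y\colon(\Omega\times_{X'}F(Y))/H\longrightarrow Y,
\]
natural in $Y$. The Radon--Nikodym derivative is invariant and $Y$ is ergodic, so $\Theta_Y$ preserves measure up to a positive finite constant. For $Y=X$, this shows that the fundamental domain of $H$ has finite measure and that $\Omega/H\cong X$.

\begin{claim}
$G$ acts simply transitively on almost every fibre of $\Omega\to X'$.
\end{claim}

By Theorem~\ref{th:transport}(ii), $\Phi_B$ sends $\{(x,k)\colon k(1)=1\}$ to $\{(\omega,k)\colon k(\omega)=1\}$. Translating by the elements of $G$, we find
\[
\Theta_B(\omega,k)=\bigl(\Theta_X(\omega),\,(k(g^{-1}\omega))_{g\in G}\bigr).
\]
Since $\Theta_B$ is an isomorphism covering $\Theta_X$, it is an isomorphism on almost every fibre. Thus for almost all $\omega$, with image $x$ in $X'$, the map
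\[
\FF^{\Omega_x}\to\FF^G,\qquad k\mapsto(k(g^{-1}\omega))_{g\in G}
\]
is an isomorphism of probability spaces. It preserves measure, so the points $g^{-1}\omega$ are distinct. Its coordinates generate the measure algebra, so these points exhaust $\Omega_x$. This proves the claim.

\medskip
Any Borel section of $\Omega\to X'$ is now a fundamental domain of measure $1$ for $G$, and $\Omega/G=X'$. So $\Omega$ is a coupling. The maps $\Theta_Y$ form a natural isomorphism $\Omega^*F(Y)\cong Y$, and hence $F(Y)\cong\Omega_*Y$ naturally in $Y$.

For uniqueness, suppose that $F$ is the restriction of $\Omega_*$ for a given coupling $\Omega$. Send the class of $(\omega,k)$ in $F(B)=(\Omega\times K)/G$ to the function $g^{-1}\omega\mapsto k(g)$ on the orbit $G\omega$. This identifies $F(B)$ with $\FF^\Omega$ and its pointwise operations. The bundle of characters is then $\Omega$, with the given actions of $G$ and $H$. Moreover, $\Phi_X$ is pull-back along the given map $\Omega\to X$. By Remark~\ref{rem:canonical}, the coupling is therefore determined by the isomorphism class of $F$. \qed

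\subsection{Proof of Corollary~\ref{cor:C}}

Two free ergodic systems are stably orbit equivalent if and only if they have a coupling \cite[Section~3]{FurmanOE}. Two groups are measure equivalent if and only if some pair of their ergodic systems has a coupling; this follows from the definition by ergodic decomposition \cite[Section~2]{FurmanME}. So (i) and (ii) follow from Theorem~\ref{th:C} and Section~\ref{ss:coupling}.

For (iii), let $X$ and $X'$ be points. Both groups then act simply transitively on the coupling $\Omega$. Fix $\omega\in\Omega$, and define $\psi\colon H\to G$ by $h\omega=\psi(h)^{-1}\omega$. Then $\psi$ is an isomorphism, and sending $y$ to the class of $(\omega,y)$ gives a natural isomorphism $\psi^*Y\cong\Omega_*Y$. \qed

\end{document}
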